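\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{\mathbb{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Car}{Car}

\title{A short proof of dimension-free cosystolic expansion\\ for Ramanujan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein and Dinur proved that the complexes of Lubotzky, Samuels and Vishne have cosystolic expansion $\exp(-O(k^6\log k))$ on $k$-cochains, whatever their dimension, their degree and the coefficient group. We give a short self-contained proof, which also improves the bound to $2^{-(k+3)^3}$. It rests on two observations.
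\begin{itemize}
\item The passage from links to the whole complex tolerates an additive error in the expansion of the links. So it is enough to understand subspaces in general position.
\item In general position, the cone from a random subspace over a random flag consists of flags obtained by shuffling the gaps of one random flag. Each of them is again a random flag, so nothing is lost as the dimension grows.
\end{itemize}
These replace both the color restriction theorem and the inductive construction of short cones in the original proof.
\end{abstract}

\section{Introduction}

A graph is an edge expander if every function on its vertices that is constant along most edges is close to a constant. Cosystolic expansion asks for the same robustness from functions on the higher faces of a simplicial complex $X$. Let $C^k$ be the $k$-cochains of $X$ with coefficients in a group $\Gamma$, let $\delta$ be the coboundary map, and let $B^k\subseteq Z^k\subseteq C^k$ be the coboundaries and the cocycles. The \emph{cosystolic expansion} $h^k(X,\Gamma)$ is the largest $\beta$ for which
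\[
\wt(\delta f)\ge\beta\cdot\dist(f,Z^k)\qquad\text{for all }f\in C^k,
\]
where weight and distance are normalized Hamming. With $B^k$ in place of $Z^k$ one gets \emph{coboundary expansion}. These notions go back to Linial and Meshulam \cite{LM06} and to Gromov \cite{Gro10}. They control topological overlap and, for $k=1$, the stability of covers \cite{DM22}. Throughout, $\Gamma$ is any abelian group, or any group at all when the cochains have level at most $1$.

The first cosystolic expanders of bounded degree \cite{KKL16,EK16} came from the Ramanujan complexes of Lubotzky, Samuels and Vishne (LSV) \cite{LSV05}. The early bounds deteriorated with the dimension and the degree. Dikstein and Dinur \cite[Theorem 1.1]{DD24} removed both dependencies and obtained $h^k\ge\exp(-O(k^6\log k))$. We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $k\ge0$ and $d\ge k+2$. Let $X$ be a $d$-dimensional LSV complex that is a $\lambda$-one-sided local spectral expander, with $\lambda\le2^{-(k+3)^3}$. Then for every abelian group $\Gamma$, and for every group $\Gamma$ if $k\le1$,
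\[
h^k(X,\Gamma)\ge2^{-(k+3)^3}.
\]
\end{theorem}

The proof in \cite{DD24} has three parts. A local-to-global theorem reduces the problem to coboundary expansion of the links, which are spherical buildings. A color restriction theorem reduces this to subcomplexes with $O(k^2)$ colors. Finally, short cones are built in those subcomplexes, by repeatedly shifting vertices, when the colors grow geometrically.

We keep the outline of the first part and need neither of the other two, because we ask less of the links. Call a complex $Y$ of dimension at least $j+1$ a \emph{$(K,\eps)$-approximate coboundary expander at level $j$} if
\[
\dist(f,B^j)\le K\bigl(\wt(\delta f)+\eps\bigr)\qquad\text{for all }f\in C^j(Y,\Gamma).
\]
For $\eps>0$ this does not even force the cohomology of $Y$ to vanish. Still, it suffices.

\begin{theorem}\label{thm:local}
Let $k\ge0$, $K\ge1$ and $\eta=\frac15(2^{k+2}K)^{-(k+2)}$. Let $X$ be a $\lambda$-one-sided local spectral expander of dimension at least $k+2$. Suppose that for every face $r$ with $1\le|r|\le k+2$, the link $X_r$ is a $(K,\eps)$-approximate coboundary expander at level $k+1-|r|$. If $\lambda,\eps\le\eta$, then $h^k(X,\Gamma)\ge\eta$.
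\end{theorem}

The weaker property has a direct proof. By a \emph{building over $\F_q$} we mean a join of complexes of flags of subspaces (Section~\ref{sec:complexes}).

\begin{theorem}\label{thm:building}
Let $j\ge-1$. Every building over $\F_q$ of dimension at least $j+1$ is a $(2^{(j+2)^2},1/q)$-approximate coboundary expander at level $j$.
\end{theorem}

Dikstein and Dinur also prove exact coboundary expansion for every $q$, and for all homogeneous geometric lattices. Theorem~\ref{thm:main} does not need those results, and we do not reprove them.

\subsection{Related work}

The local-to-global method is due to Kaufman, Kazhdan and Lubotzky \cite{KKL16} and to Evra and Kaufman \cite{EK16}. Our proof of Theorem~\ref{thm:local} is a streamlined version of the one in \cite{DD24}. Two ideas come from there: making only cost-effective corrections, and comparing second moments at consecutive levels. The inequality in Lemma~\ref{lem:key} originates with Kaufman and Mass \cite{KM22}, who later extended it to obtain small set expansion \cite{KM25}. We add the error $\eps$. We also replace the correction algorithm by a penalized minimum, as in Ekeland's principle \cite{Eke74}, and the operator inequalities by an elementary mixing estimate.

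Averaging cones over a symmetry group is Gromov's idea \cite{Gro10}, developed in \cite{LMM16,KoM19,KO21}. In particular, Lubotzky, Meshulam and Mozes \cite{LMM16} build cones inside acyclic subcomplexes, as we do; their bound decays factorially with the dimension. It is classical that a subspace lattice becomes contractible when the complements of one element are removed \cite{Bjo81,BW83}. Putting the removed vertices back through their links is a standard way to prove the Solomon--Tits theorem \cite{Qui73}, and Theorem~\ref{thm:building} is a quantitative form of that argument. Quantitative extension through links also appears in \cite{DD24,OV25}. Recent dimension-free bounds for $1$-cochains \cite{HR26,DOV26} still pass through color restrictions. To our knowledge, the use of approximate expansion in the links and the shuffling argument of Claim~\ref{cl:shuffle} are new.

\subsection{Open questions}

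Two questions raised in \cite{DD24} are not settled here. Must the expansion decay with $k$ at all? Does Theorem~\ref{thm:main} hold over small fields? We use a large field both for spectral expansion and for general position.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

\paragraph{The local-to-global argument.} Given $f$, we pass to a nearby cochain that cannot be improved cheaply. If many violated faces contain a face $r$, then by expansion of $X_r$ many violated faces lie next to $r$, since otherwise we could repair them. This holds only up to an additive error, which comes from the word ``cheaply'', so a second additive error from the link costs nothing. Spectral expansion then shows that the violated faces are either absent or numerous.

\paragraph{Buildings.} The idea is visible at level $0$. Take a random subspace $U\subset\F_q^n$ of random dimension $u$ as an apex, and a random subspace $W$ of random dimension $w$. If $u+w<n$, join them by the path $W\subset W+U\supset U$. Except with probability $1/q$ the sum is direct. The two edges of the path are then flags whose successive quotients have dimensions
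\[
(w,\;u,\;n-u-w)\qquad\text{and}\qquad(u,\;w,\;n-u-w).
\]
Both triples are uniformly random compositions of $n$, so both edges are random edges of the building, however large $n$ is. If $u+w>n$ we go through $W\cap U$ instead. At higher levels the same happens with at most $2^{j+2}$ shuffles. Only the dimension $w=n-u$ is left over. A face has at most one vertex of that dimension, so these vertices can be treated one at a time by induction on the level.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:local}, \ref{thm:building} and \ref{thm:main} are proved in Sections~\ref{sec:local}, \ref{sec:building} and \ref{sec:lsv}. There $\Gamma$ is abelian. Appendix~\ref{app:nonabelian} gives the few changes needed for other groups.

\section{Preliminaries and notation}\label{sec:prelim}

Let $X$ be a finite pure $d$-dimensional complex. A $j$-face has $j+1$ vertices, and the empty set is the $(-1)$-face. The link of $r$ is $X_r=\{t\setminus r:r\subseteq t\in X\}$. We write $p\circ r$ for the concatenation of ordered faces. A \emph{random face} is an initial segment of a uniformly random ordering of a uniformly random $d$-face. Conditioned on starting with $r$, the rest of it is a random face of $X_r$.

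\subsection{Cochains}

For $j\ge-1$, $C^j=C^j(X,\Gamma)$ consists of the antisymmetric $\Gamma$-valued functions on ordered $j$-faces. We set $\delta f(s)=\sum_i(-1)^if(s_i)$, where $s_i$ omits the $i$-th vertex of $s$. Then $Z^j=\ker\delta$ and $B^j=\delta C^{j-1}$, with $B^{-1}=0$. The weight $\wt(f)$ is the probability that $f$ is nonzero on a random face, and $\dist(f,g)=\wt(f-g)$. A face $t$ is \emph{violated} by $f$ if $\delta f(t)\ne0$. For $f\in C^{-1}$ we have $\wt(f)=\wt(\delta f)$, so every complex with a vertex is a $(1,0)$-approximate coboundary expander at level $-1$.

\subsection{Local properties of simplicial complexes}

For $\lambda\ge0$, the complex $X$ is a \emph{$\lambda$-one-sided local spectral expander} if for every face $r$ with $0\le|r|\le d-1$, the random walk on the graph of $X_r$ has second largest eigenvalue at most $\lambda$. Then for a random edge $uv$ of $X_r$ and every real function $\chi$ on its vertices,
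\begin{equation}\label{eq:spectral}
\E[\chi(u)\chi(v)]\le\E[\chi]^2+\lambda\E[\chi^2].
\end{equation}

Both main arguments use the expansion of a link through the following lemma.

\begin{lemma}[Repairing a star]\label{lem:star}
Let $g\in C^j(X)$ and let $r$ be a face with $1\le|r|\le j+1$. Suppose $X_r$ is a $(K,\eps)$-approximate coboundary expander at level $j-|r|$. Then there is $\phi\in C^{j-1}(X)$, supported on faces containing $r$, such that
\[
\Prob_s\bigl[(g-\delta\phi)(s)\ne0\bigm|s\supseteq r\bigr]\le K\Bigl(\eps+\Prob_p[\delta g(p\circ r)\ne0]+\sum_{v\in r}\Prob_p[g(p\circ(r\setminus v))\ne0]\Bigr),
\]
where $p$ is a random face of $X_r$ with $j+2-|r|$ vertices.
\end{lemma}

\begin{proof}
Define a cochain on $X_r$ by $g_r(t)=g(t\circ r)$. Then
\[
\delta g(p\circ r)=\delta g_r(p)+\sum_{v\in r}\pm\, g(p\circ(r\setminus v)),
\]
so the right-hand side of the lemma is at least $K(\eps+\wt(\delta g_r))\ge\dist(g_r,B^{j-|r|})$. If $|r|=j+1$, take $\phi=0$. Otherwise let $\delta\phi'$ be a coboundary closest to $g_r$. Put $\phi(t\circ r)=\phi'(t)$, and $\phi=0$ on faces not containing $r$. Then $(g-\delta\phi)_r=g_r-\delta\phi'$.
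\end{proof}

\subsection{Complexes of interest}\label{sec:complexes}

For a finite-dimensional space $V$ over $\F_q$, let $\Delta(V)$ be the complex whose vertices are the nonzero proper subspaces of $V$ and whose faces are the chains. A \emph{building over $\F_q$} is a join $Y=\Delta(V_1)*\dots*\Delta(V_m)$. The link of $W$ in $\Delta(V)$ is $\Delta(W)*\Delta(V/W)$, so links of buildings are buildings.

The \emph{color} of a vertex $W\subset V_i$ is $(i,\dim W)$, and $\col(s)$ is the set of colors of a face $s$. A top face has one vertex of each color. The group $G=\prod_i GL(V_i)$ is transitive on the faces with a given color set. So a random $j$-face is obtained by choosing $j+1$ distinct colors uniformly, and then a uniform face with those colors.

The \emph{LSV complexes} \cite{LSV05} are finite connected $d$-dimensional complexes in which every vertex link is isomorphic to $\Delta(\F_q^{d+1})$. We use nothing else about them.

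\section{Cosystolic expansion}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. Fix $f\in C^k(X)$, and choose $\tilde f\in C^k(X)$ minimizing
\[
\wt(\delta\tilde f)+\eta\dist(f,\tilde f).
\]
The minimum exists because this expression takes finitely many values. Put $\mu=\wt(\delta\tilde f)$. Comparing $\tilde f$ with $f$ gives
\begin{equation}\label{eq:min}
\mu+\eta\dist(f,\tilde f)\le\wt(\delta f).
\end{equation}
For a face $r$ with $|r|\le k+2$, let $\alpha(r)$ be the probability that a random $(k+1)$-face containing $r$ is violated by $\tilde f$. Let $S_m=\E[\alpha(r)^2]$, where $r$ is a random face with $m$ vertices. Then $\E[\alpha(r)]=\mu$ for every $m$, and
\[
S_0=\mu^2,\qquad S_{k+2}=\mu.
\]
Two lemmas let us compare $S_m$ with $S_{m-1}$. In both, $1\le m\le k+2$ and $\ell=k+3-m$.

\begin{lemma}\label{lem:key}
Let $|r|=m$, and let $p$ be a random face of $X_r$ with $\ell$ vertices. Then
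\[
\alpha(r)\le\eta+K\eps+K\sum_{u\in r}\E_p\bigl[\alpha((r\setminus u)\cup p)\bigr].
\]
\end{lemma}

\begin{lemma}\label{lem:mixing}
Let $s\circ u\circ p$ be a random $(k+2)$-face, where $s$, $u$ and $p$ have $m-1$, $1$ and $\ell$ vertices. Then
\[
\E[\alpha(s\cup u)\,\alpha(s\cup p)]\le2^\ell(S_{m-1}+2\lambda\mu).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}, given the lemmas]
Multiply the inequality of Lemma~\ref{lem:key} by $\alpha(r)$, average over $r$, and apply Lemma~\ref{lem:mixing}. Put $M=2^{k+2}K\ge4K$. Since $m2^\ell\le2^{k+2}$ and $\lambda,\eps\le\eta$,
\[
S_m\le(\eta+K\eps)\mu+Km2^\ell(S_{m-1}+2\lambda\mu)\le MS_{m-1}+3M\eta\mu.
\]
As $M\ge4$, this gives $S_m+4\eta\mu\le M(S_{m-1}+4\eta\mu)$. Iterating, and using $M^{-(k+2)}=5\eta$, we get
\[
5\eta\mu\le\mu^2+4\eta\mu.
\]
So $\mu=0$ or $\mu\ge\eta$. In the first case $\tilde f$ is a cocycle, and \eqref{eq:min} gives $\wt(\delta f)\ge\eta\dist(f,Z^k)$. In the second case \eqref{eq:min} gives $\wt(\delta f)\ge\eta\ge\eta\dist(f,Z^k)$.
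\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Apply Lemma~\ref{lem:star} to $g=\delta\tilde f$, for which $\delta g=0$, and put $f'=\tilde f-\phi$. Then $f'$ differs from $\tilde f$ only on faces containing $r$. The probability $\alpha'$ that $f'$ violates a random $(k+1)$-face containing $r$ satisfies
\begin{equation}\label{eq:repair}
\alpha'\le K\Bigl(\eps+\sum_{u\in r}\E_p\bigl[\alpha((r\setminus u)\cup p)\bigr]\Bigr).
\end{equation}
Let $P_i$ be the probability that a random $i$-face contains $r$, so that $P_k\le P_{k+1}$. By the choice of $\tilde f$ and the triangle inequality,
\[
P_{k+1}\cdot(\alpha(r)-\alpha')=\wt(\delta\tilde f)-\wt(\delta f')\le\eta\dist(\tilde f,f')\le\eta P_k.
\]
Hence $\alpha(r)\le\eta+\alpha'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
First let $a,b$ be $[0,1]$-valued functions on the vertices of a link, with means $x,y$. We claim that for a random edge $uv$ of the link,
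\begin{equation}\label{eq:mix}
\E[a(u)b(v)]\le2xy+\lambda(x+y).
\end{equation}
We may assume $xy>0$. Apply \eqref{eq:spectral} to $\chi=ya+xb$. The left side is at least $2xy\E[a(u)b(v)]$, while $\E[\chi]=2xy$ and $\E[\chi^2]\le2(y^2x+x^2y)$. Dividing by $2xy$ gives \eqref{eq:mix}.

Now reveal $p=(v_1,\dots,v_\ell)$ one vertex at a time. Let $t_i=s\cup\{v_1,\dots,v_i\}$ and $I_i=\E[\alpha(s\cup u)\alpha(t_i)]$. Then $I_0=S_{m-1}$, and $I_\ell$ is the quantity to be bounded. For $i<\ell$, condition on $s,v_1,\dots,v_i$. Then $uv_{i+1}$ is a random edge of $X_{t_i}$, and we apply \eqref{eq:mix} to $a(u)=\alpha(s\cup u)$ and $b(v)=\alpha(t_i\cup v)$. Here $y=\alpha(t_i)$. So when we remove the conditioning, $xy$ averages to $I_i$, and each of $x,y$ averages to $\mu$. Thus $I_{i+1}\le2I_i+2\lambda\mu$, that is, $I_{i+1}+2\lambda\mu\le2(I_i+2\lambda\mu)$. The lemma follows by iterating.
\end{proof}

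\section{Approximate coboundary expansion of buildings}\label{sec:building}

Let $Y$ be a building over $\F_q$ of dimension at least $j+1$, where $j\ge0$, and let $f\in C^j(Y)$. For a vertex $U\subset V_i$, call $c(U)=(i,\dim V_i-\dim U)$ the \emph{opposite color} of $U$. If $U$ is a random vertex, then $c(U)$ is a uniformly random color. The main step handles the faces that avoid this color.

\begin{lemma}\label{lem:cone}
There are cochains $g_U\in C^{j-1}(Y)$, one for each vertex $U$, such that the errors
\[
e(U)=\Prob_s\bigl[(f-\delta g_U)(s)\ne0\bigm|c(U)\notin\col(s)\bigr]
\]
satisfy $\E_U[e(U)]\le2^{j+2}\wt(\delta f)+2/q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:building}, given Lemma~\ref{lem:cone}]
We use induction on $j$; the case $j=-1$ holds for every complex. Let $j\ge0$ and $K=2^{(j+1)^2}$. Fix $U$, and put $c=c(U)$ and $f_U=f-\delta g_U$. Let $e'(U)$ be the probability that a random $(j+1)$-face with a vertex of color $c$ is violated by $f$, or equivalently by $f_U$.

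For each vertex $w$ of color $c$, the link $Y_w$ is a building of dimension at least $j$. By induction, Lemma~\ref{lem:star} applies to $f_U$ and $r=\{w\}$, and gives a cochain $\phi_w$. Let $f'=f_U-\sum_w\delta\phi_w$. The term $\delta\phi_w$ is supported on faces containing $w$, and no face has two vertices of color $c$. So $f'=f_U$ on faces avoiding $c$, and $f'=f_U-\delta\phi_w$ on faces containing $w$.

Let $w$ be a random vertex of color $c$ and $p$ a random $j$-face of $Y_w$. Then $p$ is a random $j$-face of $Y$ conditioned on avoiding $c$, and $p\cup w$ is a random $(j+1)$-face conditioned on having a vertex of color $c$. Averaging Lemma~\ref{lem:star} over $w$ therefore gives
\[
\Prob_s[f'(s)\ne0\mid c\in\col(s)]\le K\bigl(1/q+e'(U)+e(U)\bigr).
\]
Conditioned on $c\notin\col(s)$ the probability is $e(U)$, which obeys the same bound. So the bound holds for $\wt(f')$, and hence for $\dist(f,B^j)$. Now average over $U$. Since $\E_U[e'(U)]=\wt(\delta f)$,
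\[
\dist(f,B^j)\le K\bigl((2^{j+2}+1)\wt(\delta f)+3/q\bigr)\le2^{(j+2)^2}\bigl(\wt(\delta f)+1/q\bigr).\qedhere
\]
\end{proof}

\subsection{Carriers and cones}

Fix a vertex $U$, lying in the factor $\Delta(V)$, and let $n=\dim V$. Let $s$ be a face that avoids $c(U)$, and let $s'$ be its part outside $\Delta(V)$. The remaining vertices of $s$, together with $0$ and $V$, form a chain
\[
0=L_0\subset L_1\subset\dots\subset L_{a-1}\subset H_1\subset\dots\subset H_b=V,
\qquad \dim L_x<n-\dim U<\dim H_y.
\]
Here $a,b\ge1$ and $|s|=|s'|+a+b-2$. Put $U_y=U\cap H_y$. By counting dimensions, $U_y\ne0$ and $L_x+U\ne V$. So the subspaces
\[
L_x+U_y\qquad(0\le x<a,\quad1\le y\le b)
\]
are vertices of $Y$. The \emph{carrier} $\Car(s)$ is the subcomplex of $Y$ induced on these vertices and those of $s$. It contains $s$ and $U$, and $\Car(t)\subseteq\Car(s)$ whenever $t\subseteq s$.

\begin{claim}\label{cl:contractible}
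$\Car(s)$ is contractible.
\end{claim}

\begin{proof}
It is the join of the simplex $s'$ with the complex of chains in the poset $P$ of its vertices in $\Delta(V)$. So it is enough to contract the latter. Let $E=L_{a-1}+U\in P$. The map $Z\mapsto Z\cap E$ fixes each $L_x$ and each $L_x+U_y$. By the modular law it sends $H_y$ to $L_{a-1}+U_y$. So it is an order-preserving map from $P$ to itself, and $Z\supseteq Z\cap E\subseteq E$. Pointwise comparable order-preserving maps of posets are homotopic \cite[\S1.3]{Qui78}. Hence the identity is homotopic to a constant.
\end{proof}

\begin{claim}\label{cl:cone}
There is $g_U\in C^{j-1}(Y)$ with the following property. If $s$ is a $j$-face avoiding $c(U)$, and $f$ violates no $(j+1)$-face of $\Car(s)$, then $(f-\delta g_U)(s)=0$.
\end{claim}

\begin{proof}
For every oriented face $s$ avoiding $c(U)$ we choose an integral chain $\psi(s)$ in $\Car(s)$, and extend linearly, so that
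\[
\partial\psi(s)=s-\psi(\partial s).
\]
Start with $\psi(\emptyset)=U$ and proceed by dimension. By induction the right side is a reduced cycle in $\Car(s)$, so by Claim~\ref{cl:contractible} it is a boundary there.

Set $g_U(t)=f(\psi(t))$ on the $(j-1)$-faces that avoid $c(U)$, and $g_U=0$ on the others. For a $j$-face $s$ avoiding $c(U)$,
\[
(f-\delta g_U)(s)=f\bigl(s-\psi(\partial s)\bigr)=f(\partial\psi(s))=\delta f(\psi(s)).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cone}}

By Claim~\ref{cl:cone}, it remains to prove the following.

\begin{claim}\label{cl:shuffle}
Let $U$ be a random vertex, and let $s$ be a random $j$-face conditioned on avoiding $c(U)$. The probability that $f$ violates some $(j+1)$-face of $\Car(s)$ is at most $2^{j+2}\wt(\delta f)+2/q$.
\end{claim}

\begin{proof}
Let $c=c(U)$ and $T=\col(s)\cup\{c\}$. Then $T$ is a uniformly random set of $j+2$ colors, and $c$ is a uniformly random element of $T$. Let $\nu(T)$ be the fraction of violated faces among those with color set $T$, so that $\E[\nu(T)]=\wt(\delta f)$. For now fix $T$ and $c$. This determines $V$, $a$ and $b$, and leaves $U$ and $s$ independent and uniform with their given colors.

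\medskip\noindent\emph{General position.}
Call $(U,s)$ \emph{generic} if $L_{a-1}\cap U=0$ and $H_1+U=V$. A nonzero vector lies in $U$ with probability at most $q^{\dim U-n}$, and $\dim L_{a-1}+\dim U\le n-1$. By a union bound, the first condition fails with probability at most $1/q$. Passing to annihilators gives the same bound for the second.

\medskip\noindent\emph{The faces of a generic carrier.}
Condition on $(U,s)$ being generic. Choose $L_a$ uniformly among the complements of $U_1$ in $H_1$ that contain $L_{a-1}$, and put $U_0=0$. Then $V=L_a\oplus U$ and $H_y=L_a\oplus U_y$. In particular $s\cup\{L_a\}$ is a face with color set $T$. All vertices of $\Car(s)$ outside $s'$ belong to the grid
\[
L_x\oplus U_y\qquad(0\le x\le a,\quad0\le y\le b),
\]
in which inclusion is the coordinatewise order on $(x,y)$.

A monotone lattice path $\pi$ from $(0,0)$ to $(a,b)$ has $a+b-1$ interior points. Together with $s'$ they form a face $t_\pi$ with $|s'|+a+b-1=j+2$ vertices. Every chain in the grid lies on such a path, so every $(j+1)$-face of $\Car(s)$ is one of the $t_\pi$. Since $a+b\le j+3$, the number of paths is $\binom{a+b}{a}\le2^{j+2}$.

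\medskip\noindent\emph{Shuffling the gaps.}
The \emph{gaps} of a flag in $V$ are the dimensions of its successive quotients, from $0$ up to $V$. They carry the same information as its colors. The gaps of $s\cup\{L_a\}$ in $V$ are
\[
\dim(L_1/L_0),\ \dots,\ \dim(L_a/L_{a-1}),\ \dim(U_1/U_0),\ \dots,\ \dim(U_b/U_{b-1}).
\]
The gaps of $t_\pi$ are the same numbers, in the order in which $\pi$ takes its steps. So the color set $T_\pi$ of $t_\pi$ is determined by $T$, $c$ and $\pi$. The distribution of $(U,s,L_a)$ is $G$-invariant, so $t_\pi$ is uniform among the faces with color set $T_\pi$. Hence, given $T$ and $c$, the probability in the claim is at most
\[
2/q+\sum_\pi\nu(T_\pi).
\]

Finally, condition only on $V$, $a$, $b$ and the colors of $T$ outside $\Delta(V)$. The other colors of $T$ form a uniformly random $(a+b-1)$-subset of $\{1,\dots,n-1\}$, whose $a$-th element is $c$. So their gaps are a uniformly random composition of $n$ into $a+b$ positive parts. Permuting the parts preserves this distribution. Thus each $T_\pi$ has the same conditional distribution as $T$, and
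\[
\E\Bigl[\sum_\pi\nu(T_\pi)\Bigr]\le2^{j+2}\E[\nu(T)]=2^{j+2}\wt(\delta f).\qedhere
\]
\end{proof}

\section{Application to LSV complexes}\label{sec:lsv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The link of a nonempty face $r$ is a building over $\F_q$ of dimension $d-|r|\ge k+2-|r|$. By Theorem~\ref{thm:building}, the links satisfy the hypothesis of Theorem~\ref{thm:local} with $K=2^{(k+2)^2}$ and $\eps=1/q$. For this $K$,
\[
\eta=\tfrac15\,2^{-(k+2)^2(k+3)}\ge2\cdot2^{-(k+3)^3}\ge2\lambda.
\]
One of the links is $\Delta(\F_q^3)$, the incidence graph of a projective plane, whose second eigenvalue is $\sqrt q/(q+1)\ge1/(2q)$. So $\eps\le2\lambda\le\eta$, and Theorem~\ref{thm:local} gives $h^k(X,\Gamma)\ge\eta\ge2^{-(k+3)^3}$.
\end{proof}

\begin{remark}
The spectral hypothesis holds as soon as $q\ge4^{(k+3)^3+1}$, whatever $d$ is. Indeed, the graph between two colors of a building is either complete bipartite or an inclusion graph of subspaces. In both cases its second singular value is at most $q^{-1/2}$ \cite{Del76}. Averaging over pairs of colors bounds the second eigenvalue of the link of every nonempty face by $\lambda'=q^{-1/2}$. Since $X$ is connected, Oppenheim's theorem \cite{Opp18} bounds that of $X$ itself by $\lambda'/(1-\lambda')$.
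\end{remark}

\begin{thebibliography}{LMM16}
\small
\bibitem[Bj\"o81]{Bjo81} A.~Bj\"orner. Homotopy type of posets and lattice complementation. \emph{J. Combin. Theory Ser. A} 30 (1981).
\bibitem[BW83]{BW83} A.~Bj\"orner and J.~W.~Walker. A homotopy complementation formula for partially ordered sets. \emph{European J. Combin.} 4 (1983).
\bibitem[DD24]{DD24} Y.~Dikstein and I.~Dinur. Coboundary and cosystolic expansion without dependence on dimension or degree. \emph{APPROX/RANDOM} 2024. arXiv:2304.01608.
\bibitem[Del76]{Del76} P.~Delsarte. Association schemes and $t$-designs in regular semilattices. \emph{J. Combin. Theory Ser. A} 20 (1976).
\bibitem[DM22]{DM22} I.~Dinur and R.~Meshulam. Near coverings and cosystolic expansion. \emph{Arch. Math.} 118 (2022).
\bibitem[DOV26]{DOV26} Y.~Dikstein, I.~Oppenheim and I.~Valentiner-Branth. Polynomial swap coboundary expansion with applications to LTCs and PCPs. arXiv:2611.16295.
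\bibitem[EK16]{EK16} S.~Evra and T.~Kaufman. Bounded degree cosystolic expanders of every dimension. \emph{STOC} 2016.
\bibitem[Eke74]{Eke74} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47 (1974).
\bibitem[Gro10]{Gro10} M.~Gromov. Singularities, expanders and topology of maps. Part 2. \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem[HR26]{HR26} M.~Hopkins and A.~Ray. A simple sub-polynomial degree coboundary expander. arXiv:2605.22173.
\bibitem[KKL16]{KKL16} T.~Kaufman, D.~Kazhdan and A.~Lubotzky. Isoperimetric inequalities for Ramanujan complexes and topological expanders. \emph{Geom. Funct. Anal.} 26 (2016).
\bibitem[KM22]{KM22} T.~Kaufman and D.~Mass. Double balanced sets in high dimensional expanders. \emph{APPROX/RANDOM} 2022.
\bibitem[KM25]{KM25} T.~Kaufman and D.~Mass. Improved small set expansion in high dimensional expanders. arXiv:2512.10385.
\bibitem[KO21]{KO21} T.~Kaufman and I.~Oppenheim. Coboundary and cosystolic expansion from strong symmetry. \emph{ICALP} 2021.
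\bibitem[KoM19]{KoM19} D.~N.~Kozlov and R.~Meshulam. Quantitative aspects of acyclicity. \emph{Res. Math. Sci.} 6 (2019).
\bibitem[LM06]{LM06} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica} 26 (2006).
\bibitem[LMM16]{LMM16} A.~Lubotzky, R.~Meshulam and S.~Mozes. Expansion of building-like complexes. \emph{Groups Geom. Dyn.} 10 (2016).
\bibitem[LSV05]{LSV05} A.~Lubotzky, B.~Samuels and U.~Vishne. Explicit constructions of Ramanujan complexes of type $\tilde A_d$. \emph{European J. Combin.} 26 (2005).
\bibitem[Opp18]{Opp18} I.~Oppenheim. Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps. \emph{Discrete Comput. Geom.} 59 (2018).
\bibitem[OV25]{OV25} I.~Oppenheim and I.~Valentiner-Branth. New cosystolic high-dimensional expanders from KMS groups. Preprint, 2025.
\bibitem[Qui73]{Qui73} D.~Quillen. Finite generation of the groups $K_i$ of rings of algebraic integers. \emph{Lecture Notes in Math.} 341 (1973).
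\bibitem[Qui78]{Qui78} D.~Quillen. Homotopy properties of the poset of nontrivial $p$-subgroups of a group. \emph{Adv. Math.} 28 (1978).
\end{thebibliography}

\appendix
\section{Non-abelian coefficients}\label{app:nonabelian}

At level $0$ the group law plays no role. An edge is violated when its endpoints have different values, and $B^0$ and $Z^0$ are the constant and the locally constant functions. So at level $0$ we may replace $\Gamma$ by an abelian group of the same cardinality, and the results above apply.

At level $1$, cochains satisfy $f(vu)=f(uv)^{-1}$, and a triangle $uvw$ is violated if $f(uv)f(vw)f(wu)\ne1$. The coboundaries are $\delta g(uv)=g(u)g(v)^{-1}$, and distance is the probability of disagreement. In place of $f-\delta g$ we use
\[
f^g(uv)=g(u)^{-1}f(uv)g(v).
\]
It violates the same triangles as $f$, and we have $\wt(f^g)=\dist(f,\delta g)$ and $(f^g)^{g'}=f^{gg'}$. The proofs above use the group law only in Claim~\ref{cl:cone} and in the two applications of Lemma~\ref{lem:star}. We redo these three steps.

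\paragraph{Claim~\ref{cl:cone}.}
For a vertex $v$ not of color $c(U)$, let $g_U(v)$ be the product of $f$ along a path from $v$ to $U$ in $\Car(v)$. Set $g_U=1$ on the other vertices. For an edge $s$ avoiding $c(U)$, the value $f^{g_U}(s)$ is the product of $f$ along a closed walk in $\Car(s)$. This complex is simply connected by Claim~\ref{cl:contractible}. So the product is $1$ if none of its triangles is violated.

\paragraph{The repair at $w$ in the proof of Theorem~\ref{thm:building}.}
Consider the $0$-cochain $x\mapsto f_U(wx)$ on $Y_w$. It violates an edge $xy$ only if $wxy$ is violated or $f_U(xy)\ne1$. Let $\phi(w)$ be a constant closest to it, put $\phi=1$ on vertices not of color $c$, and take $f'=f_U^\phi$. Then $f'=f_U$ on edges avoiding $c$, and $f'(wx)=1$ exactly when $f_U(wx)=\phi(w)$. Expansion of $Y_w$ at level $0$ gives the bound of Lemma~\ref{lem:star}.

\paragraph{Inequality \eqref{eq:repair}.}
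We must change $\tilde f$ on edges containing $r$ so that \eqref{eq:repair} holds. There are three cases.
\begin{itemize}
\item If $r=\{v\}$, the restriction of $\tilde f$ to $X_v$ violates a fraction $\E_p[\alpha(p)]$ of its triangles. Let $\delta g$ be a coboundary closest to this restriction, and set $f'(xv)=g(x)$. Then $f'$ violates $xvy$ exactly when $\tilde f(xy)\ne\delta g(xy)$. Now use expansion of $X_v$ at level $1$.
\item If $r=\{u,v\}$, consider $F(x)=\tilde f(ux)\tilde f(xv)$ on $X_r$. If neither $uxy$ nor $vxy$ is violated, then $F(x)=\tilde f(ux)\tilde f(xy)\tilde f(yv)=F(y)$. Let $f'(uv)$ be a constant closest to $F$. Then $f'$ violates $uvx$ exactly when $F(x)\ne f'(uv)$. Now use expansion of $X_r$ at level $0$.
\item If $r$ is a triangle, take $f'=\tilde f$. Let $x$ be a vertex of $X_r$ for which the three other triangles of $r\cup x$ are not violated. Then $\tilde f(yz)=\tilde f(yx)\tilde f(zx)^{-1}$ for all distinct $y,z\in r$, so $r$ is not violated either. Averaging over $x$ gives \eqref{eq:repair}.
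\end{itemize}
The rest of the proofs is unchanged. So Theorems~\ref{thm:main}, \ref{thm:local} and \ref{thm:building} hold at levels $0$ and $1$ for every group $\Gamma$, with the same constants.

\end{document}
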